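# Uniqueness of the first order transition in the fermionic Ising spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all first order transitions of the infinite range fermionic Ising spin glass, or Ghatak–Sherrington model, in zero magnetic field. The analysis starts from the exact Parisi formula and assumes nothing about the pattern of replica symmetry breaking. At each temperature below $J/3$ the filling jumps at exactly one positive chemical potential, where one paramagnet coexists with one spin glass. At higher temperatures it never jumps. Two glasses of different density never coexist, and at positive temperature the compressibility diverges only at the tricritical point. At zero temperature the filling rises continuously from half filling and then jumps once to the full band, as Oppermann and Rosenow conjectured. The proof rests on a new maximum principle for the Parisi equation of three-state spins.

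## I. Introduction and summary

Oppermann and Rosenow [1] studied how the chemical potential $\mu$ destroys spin glass order in a system of randomly interacting fermions. They located a tricritical point at $T=J/3$ and, in the replica symmetric approximation, a discontinuous transition below it.

Their analysis left the interior of the glass phase unsettled. A line of divergent charge fluctuations appeared to run through it. Their zero temperature solution also had a second unstable mode besides the usual replica symmetry breaking one. They conjectured that full replica symmetry breaking would make the ground state filling grow continuously from one, up to a finite jump.

The model is equivalent to that of Ghatak and Sherrington [2], where similar stability problems have long been known [3]. One-step calculations [4] and numerical solutions with full replica symmetry breaking [5] show a single first order line.

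On the rigorous side, Panchenko [6] proved that the free energy is a maximum, over the spin density, of a Parisi formula, and he identified part of the paramagnetic phase. Later rigorous work treats the TAP equations at high temperature [7] and the annealed number of local optima [8]. To our knowledge, no earlier result limits the number of maximizing densities at low temperature. Further transitions inside the glass were therefore not excluded.

We exclude them at every temperature. Set $J=1$ and $\beta=1/T$, and take $\mu\ge0$ by particle–hole symmetry. The chemical potential enters through the crystal field
$$h=-\log(2\cosh\beta\mu).$$
The density $u$ of singly occupied sites, called $\tilde q$ in [1], determines the filling:
$$\nu=1+(1-u)\tanh\beta\mu .$$
The pressure $P(T,h)$ and the two phases are defined in Sec. II. We allow all real $h$.

**Theorem.**

1. *For $T\ge1/3$, $P$ is differentiable at every $(T,h)$. The system is paramagnetic for $T\geq 1$. For $1/3\le T<1$ it is a glass exactly when $h>\log\frac{T}{2(1-T)}-\frac1{2T}$.*
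2. *For $0<T<1/3$, $P$ is differentiable except at exactly one value $h_c(T)<-\log4$, where $u$ jumps. The system is paramagnetic for $h<h_c$ and a glass for $h>h_c$. Exactly two densities coexist at $h_c$. The line $h_c(T)$ is continuous and ends at the tricritical point $T=u=1/3$.*
3. *For $T>0$, $u$ is locally Lipschitz in $h$, up to and including each side of the first order line. The tricritical point is the only exception.*
4. *At $T=0$ there is $\mu_0\in(0,\infty)$ such that $\nu$ is continuous and nondecreasing on $[0,\mu_0)$, with $\nu(0)=1$ and $\nu(\mu)>1$ for $\mu>0$. It jumps at $\mu_0$ and equals $2$ for $\mu>\mu_0$. The first order line tends to $\mu_0$ as $T\to0$.*

The boundary in part 1 is the line $\mu_{c1}(T)$ of [1]. The main new content is the absence of any further jump or charge instability.

The argument turns on the sign of the fourth derivative $\Phi_{xxxx}(0,0)$ of the Parisi solution, a nonlinear susceptibility. If it is negative, no denser state can compete. If it is nonnegative in a glass, an explicit paramagnet has strictly higher pressure.

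Both steps need control of the shape of $\Phi_{xx}$. We propagate an inequality through the successive levels of symmetry breaking, a strategy used by Lopatto [9] for Ising spins and related to the heat flow results of Ellis and Newman [10]. For Ising spins $\Phi_{xx}$ always has a single peak. Here it can have two, so a different inequality is required.

## II. Free energy of the Ising spin glass with charge fluctuations

The Hamiltonian is
$$H=-K_N(\sigma)-\mu\sum_i n_i,\qquad K_N(\sigma)=\frac1{\sqrt N}\sum_{i<j}g_{ij}\sigma_i\sigma_j .$$
Here $\sigma_i=n_{i\uparrow}-n_{i\downarrow}$, $n_i=n_{i\uparrow}+n_{i\downarrow}$, and the $g_{ij}$ are independent standard Gaussians. Summing over the two nonmagnetic states gives $\lim N^{-1}\mathbb E\log Z_N=\beta\mu-h+P$, where
$$P(T,h)=\lim_{N\to\infty}\frac1N\mathbb E\log\sum_{\sigma\in\{0,\pm1\}^N}\exp\Big(\beta K_N(\sigma)+h\sum_i\sigma_i^2\Big).$$
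This function is convex in $(\beta,h)$. We write $\theta=T^2$.

### A. The Parisi functional

Let $\alpha$ be the distribution function of a compactly supported probability measure on $[0,\infty)$, and let $Q$ be the top of its support. For $\ell\in\mathbb R$, let $\Phi$ solve
$$\Phi_s+\tfrac12(\Phi_{xx}+\alpha(s)\Phi_x^2)=0,\qquad \Phi(s,x)=\log(1+2e^{\ell-s/2}\cosh x)\quad(s\ge Q). \tag{1}$$
Define
$$\mathcal P(\ell,\alpha)=\Phi(0,0)+\frac\theta2\int_0^\infty s(1-\alpha(s))\,ds .$$

We use Theorems 1 and 2 of [6], with overlaps rescaled by $\beta^2$. They state that $P=\sup_{0\le u\le1}[F(u)+hu]$, where the limiting pressure at fixed density $u$ and $h=0$ is
$$F(u)=\frac{u^2}{4\theta}+\inf\{\mathcal P(\ell,\alpha)-\ell u:\ \ell\in\mathbb R,\ Q\le\beta^2u\}. \tag{2}$$

Write $M=\Phi_x$, $C=\Phi_{xx}$ and $D=\Phi_{xxx}$. We need the following standard facts [11].

The solution $\Phi$ is even in $x$, with $|M|<1$ and $C>0$. Its $x$-derivatives of positive order are bounded and continuous. They and $\Phi$ depend continuously on $(\ell,\alpha)$, under weak convergence with bounded supports. For $S\ge Q$ and a Brownian motion $W$,
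$$\Phi(0,0)=\max_\zeta\mathbb E\Big[\Phi\Big(S,W_S+\int_0^S\alpha\zeta\,ds\Big)-\frac12\int_0^S\alpha\zeta^2ds\Big], \tag{3}$$
where $\zeta$ ranges over adapted processes with $|\zeta|\le1$. In particular $\mathcal P$ is jointly convex in $(\ell,\alpha)$.

The optimal control is $\zeta_s=M(s,X_s)$, where $dX=\alpha M\,ds+dW$ and $X_0=0$. Expectations of $M$ and $C$ are taken along this process. With $\Gamma(s)=\mathbb EM^2$, Itô's formula gives
$$\Gamma'=\mathbb EC^2,\qquad (\mathbb EC)'=-\alpha\Gamma' . \tag{4}$$

### B. Selfconsistency equations

Minimize $\mathcal P(\ell,\cdot)$ over measures on $[0,S]$, with $S>\beta^2$. Put
$$g(s)=\Gamma(s)-\theta s,\qquad f(s)=\int_s^Sg(r)\,dr .$$
The first variation towards $\tilde\alpha$ is $\frac12\int(\tilde\alpha-\alpha)g\,ds=\frac12\int f\,d(\tilde\alpha-\alpha)$. Hence, as in [12], $\alpha$ is a minimizer exactly when it is supported on the global minima of $f$.

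Since $\Gamma<1$, the function $f$ increases on $[\beta^2,S]$. Thus $Q<\beta^2$, and the choice of $S$ is immaterial. On the support, $f$ is constant and $g=0$. Integration by parts then gives, successively,
$$\int_0^Q\alpha g\,ds=0,\qquad\int_0^Q\alpha g'\,ds=0,\qquad\int_0^Qs\alpha g'\,ds=0 .$$

Let $v=\mathbb EC(Q,X_Q)$, $\chi=C(0,0)$ and $u=\partial_\ell\mathcal P$. At time $Q$ we have $\partial_\ell\Phi=C+M^2$, so $u=v+\theta Q$. Together with (4), the identities above yield
$$\chi=v+\theta\int_0^Q\alpha\,ds=u-\theta\int_0^\infty(1-\alpha)\,ds, \tag{5}$$
$$\int_0^Q\mathbb EC\,ds=vQ+\theta\int_0^Qs\alpha\,ds . \tag{6}$$

### C. Reduction to one variable

The function $\Psi(\ell)=\min_\alpha\mathcal P(\ell,\alpha)$ is convex. It is touched from above at each point by a smooth function $\mathcal P(\cdot,\alpha)$. It is therefore $C^1$, with $\Psi'=u\in(0,1)$. Since $\Psi(\ell)-\max(\ell,0)$ is bounded, $\Psi'$ takes every value in $(0,1)$.

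The inequality $\theta Q\le\Psi'(\ell)$ shows that the constraint on $Q$ in (2) can be dropped. This also holds at $u=1$, because $Q<\beta^2$, and at $u=0$, where both infima vanish. Legendre duality then gives the known form [13]
$$P=\max_\ell G_h(\ell),\qquad G_h(\ell)=\Psi(\ell)-\theta(\ell-h)^2 .$$

At a critical point of $G_h$,
$$u=\Psi'(\ell)=2\theta(\ell-h). \tag{7}$$
The one-sided $h$-derivatives of $P$ are the smallest and largest values of $u$ among the maximizers. Moreover,
$$G_{h'}(\ell)-G_h(\ell)=2\theta(h'-h)\ell+\text{const}. \tag{8}$$
By (7) and (8), every maximizer for $h'>h$ is strictly larger than every maximizer for $h$.

We call $\ell$ *paramagnetic* if $\alpha\equiv1$ is a minimizer, and a *glass* otherwise.

## III. The paramagnetic phase

For $\alpha\equiv1$ the functional equals $\Psi_0(\ell)=\log(1+2e^\ell)$. Put
$$p(\ell)=\Psi_0'(\ell),\qquad G_h^0(\ell)=\Psi_0(\ell)-\theta(\ell-h)^2,$$
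so that $(G_h^0)''=p(1-p)-2\theta$. Define $\ell_w$ by $p(\ell_w)=w$, where
$$w=\tfrac12\big(1-\sqrt{1-8\theta}\big)\quad(T<1/3),\qquad w=\tfrac13\quad(T\ge1/3).$$
Then $G_h^0$ is strictly concave on $(-\infty,\ell_w]$. For $T<1/3$ it is strictly convex where $w\le p\le1/3$.

For $\Phi=\log(1+c\cosh x)$ and $z=e^{-\Phi}$, differentiation gives
$$C=z-(1-c^2)z^2,\qquad D+MC=(1-c^2)z^2M,\qquad C_{xx}|_{x=0}=y(1-3y), \tag{9}$$
where $y=C|_{x=0}=c/(1+c)$.

**Lemma 1.** *All $\ell\le\ell_w$ are paramagnetic. For $T<1/3$, so are all $\ell\le\ell_w+\varepsilon$, with $\varepsilon>0$ locally uniform in $T$. Every paramagnetic $\ell$ has $p(\ell)\le T$, and for $T\ge1/3$ the converse holds.*

*Proof.* Take $\alpha\equiv1$. Since $0<z\le1/(1+c)$, equation (9) bounds $C$ by $1/(4(1-c^2))$ for $c\le1/2$, and by $c/(1+c)$ for $c\ge1/2$. This bound increases with $c$.

In (1), $c=2e^{\ell-s/2}\le p/(1-p)$. Also $\mathbb EC\le C(0,0)=p$ by (4). Hence
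$$\Gamma'\le p^2\quad(p\ge1/3),\qquad \Gamma'\le\frac{p(1-p)^2}{4(1-2p)}<\frac{p(1-p)}2\quad(p<1/3).$$
If $\Gamma'\le\theta$ everywhere, then $f$ is nondecreasing and $\alpha\equiv1$ is optimal. This gives all the sufficient conditions. Conversely, optimality requires $f''(0)=\theta-p^2\ge0$. ∎

The next lemma allows comparison with a paramagnetic solution even when that solution is not itself stable.

**Lemma 2.** *If $p(\lambda)<1/3$ and $(G_h^0)'(\lambda)\le0$, then $P\ge G_h^0(\lambda)$. The inequality is strict if $\lambda>\ell_w$.*

*Proof.* If $\lambda\le\ell_w$, then $G_h^0(\lambda)=G_h(\lambda)$. Otherwise $G_h^0$ is strictly convex on $[\ell_w,\lambda]$ and has nonpositive slope at $\lambda$. Thus $G_h(\ell_w)=G_h^0(\ell_w)>G_h^0(\lambda)$. ∎

## IV. Shape of the local susceptibility

In this section $\alpha$ is arbitrary and need not be a minimizer.

### A. A maximum principle

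For $m\in[0,1]$ define
$$\Theta_m=e^{2m\Phi}\Big(\frac DM+mC\Big).$$
This is a smooth even function of $x$, because $M$ is odd and $M_x>0$.

**Proposition 3.** *For every $s$, with $m=\alpha(s)$, the positive part $(\Theta_m)_+$ is nonincreasing in $x\ge0$.*

*Proof.* The property survives pointwise limits. Replacing $\alpha$ by $\lfloor n\alpha\rfloor/n$, we may assume that $\alpha$ is a step function.

For $s\ge Q$, equation (9) gives $\Theta_1\equiv1-c^2$. Going backwards from $Q$, we alternately lower $m$ and evolve at constant $m<1$. We show that both operations preserve the property.

*Lowering $m$.* For $n<m$ and fixed $\Phi$,
$$\Theta_n=e^{-2(m-n)\Phi}\Theta_m-(m-n)e^{2n\Phi}C .$$
Where $\Theta_n>0$ we have $\Theta_m>0$, so the first term is nonincreasing. At the same points,
$$(e^{2n\Phi}C)_x=e^{2n\Phi}(D+2nMC)\ge M\Theta_n\ge0 .$$
So $\Theta_n$ is nonincreasing wherever it is positive, as required.

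*Behavior at large $x$.* Uniformly on each step,
$$\Phi=x+k_0+k_1e^{-x}+r(x),\qquad k_1>0,$$
where $r$ and its derivatives are $O(e^{-2x})$ on $\mathbb R$. This holds at $s=Q$. It is preserved by a step of length $\tau$, which convolves $e^{m\Phi}$ (or $\Phi$, if $m=0$) with a Gaussian and multiplies $k_1$ by $e^{(1/2-m)\tau}$. Consequently
$$D+mMC=-(1-m)k_1e^{-x}+O(e^{-2x}),$$
and $\Theta_m<0$ for large $x$, uniformly on the step.

*Evolution at constant $m$.* Let $\tau$ be backward time from the start of the step, and write $\Theta=\Theta_m$. With $\mathcal L=\partial_\tau-\frac12\partial_x^2-mM\partial_x$, equation (1) gives
$$\mathcal LM=0,\qquad \mathcal LC=mC^2,\qquad\mathcal LD=3mCD,\qquad \mathcal Le^{2m\Phi}=-3m^2M^2e^{2m\Phi}.$$
For $\xi=D/M+mC$ it follows that $\mathcal L\xi=(C/M)\xi_x+2mC\xi-m^2C^2$. Therefore
$$\Theta_\tau=\tfrac12\Theta_{xx}+\Big(\frac CM-mM\Big)\Theta_x+R,\qquad R=m^2\big(M^2\Theta-e^{2m\Phi}C^2\big). \tag{10}$$
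At $x=0$ the term $(C/M)\Theta_x$ is read as $\Theta_{xx}$. Since $M\Theta=e^{2m\Phi}(D+mMC)$, the source satisfies
$$R_x=m^2M^2\Theta_x . \tag{11}$$

Suppose that
$$\Delta=e^{-2\tau}\big[\Theta(\tau,x_2)-\Theta_+(\tau,x_1)\big],\qquad 0\le x_1\le x_2,$$
is positive somewhere on the step. Positivity confines $x_2$ to a bounded set, so $\Delta$ attains a positive maximum. There $\tau>0$ and $x_1<x_2$, and $x_2$ is a local maximum of $\Theta(\tau,\cdot)$.

Write $\Delta=e^{-2\tau}\min(B_1,B_2)$, with $B_1=\Theta(x_2)$ and $B_2=\Theta(x_2)-\Theta(x_1)$. By (10),
$$\partial_\tau B_1\le R(x_2)\le B_1 .$$

If $\Theta$ is negative somewhere on $[0,x_2]$, choose $x_1$ there. Then only $B_1$ attains the minimum.

Otherwise $x_1$ minimizes $\Theta$ on $[0,x_2]$, and (10) gives $\Theta_\tau(x_1)\ge R(x_1)$. By (11) and integration by parts,
$$\partial_\tau B_2\le R(x_2)-R(x_1)=m^2M(x_2)^2B_2-m^2\int_{x_1}^{x_2}\big(\Theta-\Theta(x_1)\big)(M^2)_x\,dx\le B_2 .$$

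In both cases, each $B_i$ attaining the minimum satisfies $\partial_\tau(e^{-2\tau}B_i)<0$. So $\Delta$ is larger at a slightly smaller $\tau$, a contradiction. ∎

### B. One peak or two

Put
$$y(s)=C(s,0),\qquad a(s)=C_{xx}(s,0),\qquad C^*(s)=\max_xC(s,x).$$
The maximum exists because $C$ is positive, integrable and Lipschitz in $x$.

**Corollary 4.**

- (i) *If $a(s)\le0$, then $D(s,x)\le0$ for all $x\ge0$.*
- (ii) *If $a(s)\ge0$, then $a\ge3\alpha y(C^*-y)$ at time $s$.*
- (iii) *If $a(s)\le0$ for some $s>0$, then $a(0)<0$.*

*Proof.* With $m=\alpha(s)$,
$$e^{-2m\Phi}\Theta_x=(D/M)_x+3mD+2m^2MC=\big(D/M+3mC+m^2M^2\big)_x. \tag{12}$$
By Proposition 3, this is nonpositive on $[0,x_1]$ whenever $\Theta(x_1)>0$.

(i) If $D(x_1)>0$, then $\Theta(x_1)>0$. By (12), $e^{3m\Phi}D/M$ is nonincreasing on $[0,x_1]$. Since $D/M=a/y$ at the origin, $a>0$.

(ii) We may assume that $m>0$ and that $C^*$ is attained at some $x_1>0$. There $D=0$, so $\Theta(x_1)>0$. Integrating (12) over $[0,x_1]$ gives $a/y+3my\ge3mC^*$.

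(iii) On $x>0$, the function $D$ solves
$$D_s+\tfrac12D_{xx}+\alpha MD_x+3\alpha CD=0,\qquad D(\cdot,0)=0,$$
with bounded coefficients. By (i), $D(s,\cdot)\le0$. It is not identically zero, since $C$ is positive and integrable. The strong maximum principle and Hopf's boundary lemma give $a(0)=D_x(0,0)<0$. ∎

## V. Stability of the spin glass solution

### A. Comparison with denser states

Let $\ell$ be a critical point of $G_h$, and let $\alpha$ be a minimizer at $\ell$. For $\delta>0$, use at $\ell+\delta/2$ the trial function $\alpha(\cdot-\delta)$, which vanishes on $[0,\delta)$.

Its solution at time $s+\delta$ is $\Phi(s,\cdot)$. Its value at the origin is therefore $\mathbb E\Phi(0,\sqrt\delta Z)$, with $Z$ standard Gaussian. The integral term of $\mathcal P$ increases by
$$\frac{\theta\delta^2}4+\frac{\theta\delta}2\int_0^\infty(1-\alpha)\,ds .$$
By (7), $\theta(\ell-h)^2$ increases by $u\delta/2+\theta\delta^2/4$. Using (5), we obtain
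$$G_h(\ell)-G_h(\ell+\delta/2)\ge\mathbb E\Big[\tfrac12\chi\delta Z^2-\Phi(0,\sqrt\delta Z)+\Phi(0,0)\Big]. \tag{13}$$

If $a(0)\le0$, Corollary 4(i) gives $C(0,x)\le\chi$. The bracket is then nonnegative. It is positive for large $|Z|$, because $\Phi$ is Lipschitz. We have proved the following.

**Proposition 5.** *If $\ell$ is a critical point of $G_h$ and $a(0)\le0$, then $G_h(\ell')<G_h(\ell)$ for all $\ell'>\ell$.*

### B. Comparison with the paramagnet

**Proposition 6.** *Let $\ell$ maximize $G_h$, and let $\alpha$ be any minimizer at $\ell$. If $Q>0$, then $a(0)<0$. If $Q=0$ and $\ell>\ell_w$, then $p(\ell)\ge1/3$ and $a(0)\le0$.*

*Proof.* If $Q=0$, then $P=G_h^0(\ell)$ and $(G_h^0)'(\ell)=0$. The claim follows from Lemma 2 and (9).

Now let $Q>0$, and suppose that $a(0)\ge0$. By Corollary 4(iii), $a>0$ on $(0,Q]$. Consider
$$d(s)=\mathbb EC(s,X_s)-y(s),\qquad d(0)=0 .$$
Equation (1) gives $y'=-a/2-\alpha y^2$. Also $\mathbb EC^2\le C^*\,\mathbb EC=C^*(y+d)$. By (4) and Corollary 4(ii), for almost every $s$,
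$$d'=\frac a2-\alpha(\mathbb EC^2-y^2)\ \ge\ \frac a2-\alpha y(C^*-y)-\alpha C^*d\ \ge\ \frac a6-\alpha C^*d .$$
Hence $d>0$ on $(0,Q]$.

Set $\lambda=\ell-Q/2$. Then $\Phi(Q,0)=\Psi_0(\lambda)$ and $y(Q)=p(\lambda)$. Since $a(Q)>0$, equation (9) gives $p(\lambda)<1/3$. By (7),
$$(G_h^0)'(\lambda)=y(Q)-(u-\theta Q)=-d(Q)<0 .$$
So Lemma 2 applies, and $P\ge G_h^0(\lambda)$.

On the other hand, (1) gives $\Phi(0,0)-\Phi(Q,0)=\frac12\int_0^Qy\,ds$. By (7),
$$\theta(\ell-h)^2-\theta(\lambda-h)^2=\frac{uQ}2-\frac{\theta Q^2}4 .$$
Combining these with (6), we find
$$G_h^0(\lambda)-G_h(\ell)=\frac12\Big[vQ+\theta\int_0^Qs\alpha\,ds-\int_0^Qy\,ds\Big]=\frac12\int_0^Qd(s)\,ds>0 .$$
This contradicts $G_h(\ell)=P$. ∎

## VI. Phase separation and tricritical behavior

By Propositions 5 and 6, any maximizer above $\ell_w$ is the largest maximizer. By Lemma 1 and strict concavity, at most one maximizer lies in $(-\infty,\ell_w]$.

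There are thus at most two maximizers, one on each side of $\ell_w$. Since maximizers increase with $h$, two can occur for at most one value of $h$.

### A. Temperatures $T\ge1/3$

The point $\ell_w$ is critical for $h_w=\ell_w-1/(6\theta)$. There $\alpha\equiv1$ is a minimizer and $a(0)=0$. Strict concavity on the left and Proposition 5 on the right show that $\ell_w$ is the unique maximizer at $h_w$.

By monotonicity, no $h$ has maximizers on both sides of $\ell_w$. The maximizer is therefore always unique, and it increases continuously with $h$.

By Lemma 1, it is paramagnetic exactly when $p(\ell)\le T$. For $T<1$, inserting $u=p(\ell)=T$ into (7) gives the boundary in part 1.

### B. Temperatures $T<1/3$

By Lemma 1, $G_h$ is strictly convex on $[\ell_w,\ell_w+\varepsilon]$ for small $\varepsilon$. No $h$ can therefore have a maximizer in $[\ell_w,\ell_w+\varepsilon)$.

Maximizers satisfy $0<\ell-h<\beta^2/2$, so they tend to $\pm\infty$ with $h$. Limits of maximizers are maximizers. It follows that some $h_c$ has a maximizer on each side of this interval. We have already seen that such a value is unique, and $h_c<\ell_w<-\log4$.

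The lower branch is paramagnetic, with $u<w$. The upper branch is a glass. Indeed, if it were paramagnetic, Proposition 6 would give $p\ge1/3>T$, contrary to Lemma 1.

Now let $T_n\to T<1/3$. Along a subsequence, $h_c(T_n)$ and the two maximizers converge. The limiting maximizers are distinct, since $\varepsilon$ is locally uniform. Thus $h_c(T_n)\to h_c(T)$. If instead $T_n\uparrow1/3$, uniqueness at $T=1/3$ forces both limits to equal $\ell_w$. The line therefore ends at the tricritical point, where the jump closes.

### C. The temperature derivative

We next exclude a jump of the energy at a point where the density is continuous. Put $k(\alpha)=\frac12\int s(1-\alpha)\,ds$, so that $\partial_\theta\mathcal P=k(\alpha)$.

As a limit of finite volume pressures, $F(u)$ is convex in $\beta$. Each minimizer in (2) supplies a smooth function of $\beta$ touching it from above. Hence $k(\alpha)$ takes the same value for all minimizers at a given $\ell$.

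Suppose the maximizer $\ell$ at $(T,h)$ is unique. Let $\ell'$ be a maximizer at $(T',h)$, and use as trial function there a minimizer for $(T,\ell')$. As $T'\to T$, compactness gives
$$P(T',h)\le P(T,h)+(\theta'-\theta)\big[k(\alpha)-(\ell-h)^2+o(1)\big].$$
Since $P$ is convex in $\beta$, its $\beta$-derivative exists. A convex function whose partial derivatives exist is differentiable. This completes parts 1 and 2.

### D. Compressibility

Take a maximizer $\ell$ at $h$ with $a(0)\le0$, and a maximizer $\ell+\delta/2$ at $h'>h$. Equations (7), (8) and (13) give
$$u'-u\le\theta\delta,\qquad \theta\delta(h'-h)\ge\mathbb E\Big[\tfrac12\chi\delta Z^2-\Phi(0,\sqrt\delta Z)+\Phi(0,0)\Big]. \tag{14}$$
The expectation equals $|a(0)|\delta^2/8+O(\delta^3)$. On the glass branch, therefore,
$$\limsup_{h'\downarrow h}\frac{u'-u}{h'-h}\le\frac{8T^4}{|\Phi_{xxxx}(0,0)|}.$$

For $h$ in a compact interval of the closed glass branch, the equilibrium pairs $(\ell,\alpha)$ form a compact set. On this set $a(0)$ is continuous. It is negative by Proposition 6 and (9), except at $T=u=1/3$. Away from that point, $u$ is thus locally Lipschitz.

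On the paramagnetic branch, (7) gives
$$\frac{du}{dh}=\frac{2\theta\,u(1-u)}{2\theta-u(1-u)} .$$
Here $u<w$ for $T<1/3$, and $u\le T$ for $T\ge1/3$. The denominator is positive except at $T=u=1/3$, where it vanishes. This proves part 3.

The zero set of this denominator is the unconventional line $\mu_{c2}(T)$ of [1]. An equilibrium paramagnet reaches it only at the tricritical point, and it has no counterpart in the equilibrium glass.

## VII. Exact zero temperature behavior

For $b\in\mathbb R$ define
$$\mathcal E(b)=\lim_{N\to\infty}\frac1N\mathbb E\max_\sigma\Big[K_N(\sigma)-b\sum_i\sigma_i^2\Big].$$
The limit exists, and $|TP(T,-\beta b)-\mathcal E(b)|\le T\log3$. The function $\mathcal E$ is convex, with slopes in $[-1,0]$.

The ground state filling is $\nu=2+\mathcal E'(\mu)$. Wherever $\mathcal E'(b)$ exists, the thermal densities $u_T(b)$ converge to $-\mathcal E'(b)$.

Since $K_N$ is affine in each spin, $\mathcal E(b)=\mathcal E(0)-b$ for $b\le0$. Here $\mathcal E(0)>0$ is the Sherrington–Kirkpatrick ground state constant.

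### A. The jump

Let $I(u)=-u\log(u/2)-(1-u)\log(1-u)$. There are at most $e^{NI(u)}$ configurations of density $u$, and for each of them $K_N$ has variance at most $Nu^2/2$. A union bound shows that, with high probability, all configurations satisfy
$$K_N(\sigma)\le Nu\sqrt{I(u)}+o(N),\qquad u=N^{-1}\sum_i\sigma_i^2 . \tag{15}$$
Hence $\mu_0=\inf\{b:\mathcal E(b)=0\}$ lies in $[\mathcal E(0),\sqrt{\log3}\,]$. For $b\ge\mu_0$ we have $\mathcal E(b)=0$.

For $0<b<\mu_0$ we have $\mathcal E(b)>0$. By (15) and Gaussian concentration, optimal configurations then have $I(u)\ge b^2$ with high probability. Since $I(u)\to0$ as $u\to0$, their density stays bounded away from zero as $b\uparrow\mu_0$. Thus $\mathcal E'(\mu_0-)<0$, and the filling jumps to $2$ at $\mu_0$.

### B. Continuity below the jump

We need a form of (14) that is uniform in $T$. Consider an equilibrium glass with $T<1/3$ and $|h|\le2\beta$. Put $\lambda=\ell-Q/2$ and $L=\Phi(0,0)-\lambda$.

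Equation (7) gives $\lambda=h+v/(2\theta)\ge-2\beta$. Equation (5) gives $\int_0^Q\alpha\,ds\le\beta^2\chi$. Using (3) and $Q<\beta^2$,
$$L\le\log(2+e^{-\lambda})+\sqrt Q+\frac12\int_0^Q\alpha\,ds\le4\beta+\frac12\beta^2\chi .$$

Also $\Phi(0,x)\ge\Phi(Q,x)\ge x+\lambda$. Since $C(0,\cdot)\le\chi$, it follows that $\chi x^2/2\ge x-L$ for all $x$. Taking $x=1/\chi$ gives
$$1\le2\chi L\le8\beta\chi+\beta^2\chi^2 ,$$
and so $\chi\ge T/9$.

For $r\ge0$ we have $M(0,r)\le\min(\chi r,1)$. Therefore
$$\tfrac12\chi x^2-\Phi(0,x)+\Phi(0,0)\ge\int_0^{|x|}(Tr/9-1)_+\,dr=\frac{9\beta}2\big(T|x|/9-1\big)_+^2 .$$
Define the increasing, strictly positive function
$$\omega(t)=\tfrac92\,\mathbb E\big(|Z|/9-t^{-1/2}\big)_+^2,\qquad t>0 .$$
Inserting the last bound into (14), with $t=\theta\delta$, gives
$$\omega\big(u_T(b')-u_T(b)\big)\le b-b' \tag{16}$$
for $-2\le b'<b\le2$ on the glass branch. The function $\omega$ does not depend on $T$.

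Since $w\to0$ as $T\to0$, every $b<\mu_0$ lies on the glass branch for small $T$. Passing to the limit in (16) shows that $\mathcal E'$ has no jump on $(-2,\mu_0)$. In particular, $\nu$ is continuous on $[0,\mu_0)$ and $\nu(0)=1$.

If some $b\in(\mu_0,2]$ lay on the glass branch along a sequence $T\to0$, then (16) would also exclude the jump at $\mu_0$. Hence $-Th_c(T)\to\mu_0$. Since $-Th=\mu+O(T)$, the first order line tends to $\mu_0$.

### C. No incompressible region at half filling

This last step uses three recent results on the zero field Sherrington–Kirkpatrick model:

- For $\beta>1$, its Parisi measure has support $[0,q_\beta]$ [9].
- The endpoint satisfies $q_\beta\to1$ as $\beta\to\infty$ [14].
- The disorder-averaged law of the absolute overlap converges to the Parisi measure [15].

Fix $\rho\in(0,1/2)$ and a small $\varepsilon>0$, and take $\beta$ large. With high probability, a Gibbs sample has $K_N\ge N(\mathcal E(0)-\varepsilon)$. By the three results, with probability bounded away from zero there are two such configurations $\sigma,\sigma'\in\{\pm1\}^N$ that differ on a fraction of sites within $\varepsilon$ of $\rho$.

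The configurations $\sigma^\pm=(\sigma\pm\sigma')/2$ have entries in $\{0,\pm1\}$. Their densities are close to $1-\rho$ and $\rho$, respectively, and
$$K_N(\sigma^+)+K_N(\sigma^-)=\tfrac12\big(K_N(\sigma)+K_N(\sigma')\big).$$
Apply (15) to $\sigma^-$, use Gaussian concentration, and let $\varepsilon\to0$. This gives
$$\mathcal E(b)\ge\mathcal E(0)-\rho\sqrt{I(\rho)}-b(1-\rho).$$
For $b>0$, choose $\rho$ with $I(\rho)<b^2$. Then $\mathcal E(b)>\mathcal E(0)-b$. By convexity, the slope of $\mathcal E$ at $b$ exceeds $-1$, so $\nu>1$. This completes the proof of the theorem. ∎

## VIII. Relation to spin 1 models and remaining questions

Parts 1–3 hold for all real $h$. They therefore apply to the spin 1 Ghatak–Sherrington model with any crystal field and any degeneracy of the nonmagnetic state. They also apply to fermions with an on-site Hubbard interaction, which changes only the relation between $h$ and $\mu$.

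The theorem gives no closed formula for $h_c(T)$ or $\mu_0$. It does not determine the support of the Parisi measure, so it leaves open higher order transitions between patterns of replica symmetry breaking. At $T=0$ we have excluded a plateau of the filling only at half filling. A magnetic field and the biquadratic coupling of the Blume–Emery–Griffiths model are not covered.
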